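\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cfr}{\mathfrak c}
\newcommand{\efr}{\mathfrak e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Pic}{Pic}

\title[Manin's conjecture for the Derenthal--Gagliardi threefolds]
{Manin's conjecture for the Derenthal--Gagliardi threefolds from one lattice-point lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derenthal and Gagliardi proved Manin's conjecture for two families of singular spherical threefolds by the universal torsor method. We give a short, self-contained proof of their asymptotic formulas, with the same heights, open sets and leading constants. Both families follow from one elementary lemma on coprime pairs in a plane region. For the second family the error term improves from $O_\epsilon(B^{1+\epsilon})$ to $O(B\log^2B)$. We also recover their two results on a conjecture of Batyrev and Tschinkel.
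\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$. Implied constants may depend on $n$. For a place $\nu$ of $\Q$ and a vector $\xi$, let $|\xi|_\nu=\max_i|\xi_i|_\nu$, and let $h(\xi)=\prod_\nu|\xi|_\nu$ be the Weil height. Put
\[
\sigma=\frac2{n+3},\qquad \lambda=1-\sigma=\frac{n+1}{n+3},\qquad \efr=2\sigma-1=\frac{1-n}{n+3}.
\]

\subsection*{The two counting problems}
We recall the definitions from \cite{DG}.

The \emph{first family} consists of the hypersurfaces $X_n\colon ad-bc=q^{n+1}$ in $\PP(1,n,1,n,1)$, with the anticanonical height
\[
H(a:b:c:d:q)=h(a^n,b,c^n,d,q^n)^{(n+2)/n}.
\]
The smooth locus is the complement of the line $a=c=q=0$. It maps to $\PP^2$ by $(a:c:q)$.

The \emph{second family} consists of hypersurfaces $X_n'\colon ad-bc=y^nz^{n+1}$ in toric fourfolds. Points are counted on the open set $yzt\ne0$, and the anticanonical height $H'$ is defined in the coordinates of a desingularisation, as follows. Give $z,y,t,w$ the standard basis vectors of $\Z^4$ as degrees, and put
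\[
\deg a=\deg c=(1,1,-1,0),\qquad \deg b=\deg d=(n,n-1,1,1).
\]
The open set is the quotient of $\{ad-bc=y^nz^{n+1}w,\ yztw\ne0\}$ by $\mathbb G_m^4$, and $H'^{\,n+1}$ is the Weil height of the vector of all monomials of degree
\[
L'=\bigl((n+1)(n+2),\ (n+1)^2,\ n+1,\ n+3\bigr).
\]
Normalising $y=z=t=w=1$ identifies the open set with $\SL_2$, and frees these four letters for other uses. The map to $\PP^2$ is then $(a:c:1)$.

\subsection*{The constants}
The images of the rational points in $\PP^2$ are
\[
\cP=\PP^2(\Q)\setminus\{(0:0:1)\}\qquad\text{and}\qquad \cP'=\{(a:c:q)\in\cP:q\neq0\},
\]
respectively. For each $x\in\cP$ fix coprime integer coordinates $(a,c,q)$ with $q\ge0$, and write
\[
t=\gcd(a,c),\qquad A=\max(|a|,|c|),\qquad k=A/t,\qquad M=\max(A,q).
\]
Let $m=n+1$ for the first family and $m=n$ for the second. Consider the plane
\[
\Pi_x=\{(b,d,w): ad-bc=q^mw\},\quad\text{with measure}\quad
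\frac{\dd b\dd w}{|a|}=\frac{\dd d\dd w}{|c|}=\frac{\dd b\dd d}{|q|^m},
\]
where any expression with nonzero denominator may be used. With $D=\max(|b|,|d|)$, define a function of degree one on $\Pi_x$ by
\begin{align}
\|(b,d,w)\|&=\max\{D,\ M^n|w|\},\label{norm1}\\
\|(b,d,w)\|^{n+3}&=\max\{A^2|q|^2D^{n+3},\ M^{2n+2}D^{n+1}|w|^2,\ M^{(n+1)^2}|w|^{n+3}\},\label{norm2}
\end{align}
for the first and second family respectively. The right side of \eqref{norm2} is the maximum of the thirteen monomials in \cite[Theorem~1.5]{DG}.

Let $\omega_\infty(x)$ be the measure of $\{\|\cdot\|\le1\}$. Let $\omega_p(x)=1+1/p$ for the first family, and for the second let
\begin{equation}\label{omegap}
\omega_p(x)=p^{2\sigma v_p(t)}\Bigl(\Bigl(1-\frac1p\Bigr)\sum_{j=0}^{\kappa}p^{j\efr}+\frac{1+p^{\kappa\efr}}p\Bigr),\qquad \kappa=v_p(q).
\end{equation}
In both cases put $\cfr_x=\frac12\,\omega_\infty(x)\prod_p(1-1/p)\,\omega_p(x)$.

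\begin{theorem}\label{main}
Let $B\ge2$.
\begin{enumerate}
\item[(i)] The number of points of $X_2(\Q)$ with $H\le B$ is
\[
\frac{I}{4\zeta(2)\zeta(3)}\,B\log B+O(B),\qquad
I=\int_{|a|,|c|,|d|,|q|,|(ad-q^3)/c|\le1}\frac{\dd a\dd c\dd d\dd q}{|c|}.
\]
The leading coefficient is Peyre's constant.
\item[(ii)] For $n\ge3$, the number of smooth points of $X_n(\Q)$ with $H\le B$ is
\[
\Bigl(\sum_{x\in\cP}\cfr_x\Bigr)B^{2n/(n+2)}+O(B).
\]
\item[(iii)] For $n\ge2$, the number of points of $\SL_2(\Q)\subset X_n'(\Q)$ with $H'\le B$ is
\[
\Bigl(\sum_{x\in\cP'}\cfr_x\Bigr)B^{(2n+2)/(n+3)}+O(B\log^2B).
\]
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} the series converges, and $\cfr_x$ is Peyre's constant for the fibre over $x$.
\end{theorem}

Batyrev and Tschinkel conjectured that $\cfr_x$ is comparable to a height of $x$ on some open set \cite[Conjecture~3.5.1]{BT}. A height relative to $\mathcal O_{\PP^2}(r)$ is $\asymp M^r$. So the next theorem says that the conjecture holds for the first family, and fails for the second even up to $\epsilon$.

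\begin{theorem}\label{bt}
\textup{(i)} For the first family, $3\le2\zeta(2)M^{n+1}\cfr_x\le4$ for all $x\in\cP$.

\textup{(ii)} For the second family, let $r\in\R$ and $0\le\epsilon<\sigma$. There is no nonempty Zariski open subset of $\PP^2$ on which $M^{r-\epsilon}\ll\cfr_x\ll M^{r+\epsilon}$.
\end{theorem}

\subsection*{Previous work}
These results are due to Derenthal and Gagliardi \cite[Theorems 1.1, 1.2, 1.4--1.6]{DG}, with error $O_\epsilon(B^{1+\epsilon})$ in Theorem~\ref{main}(iii) and unspecified constants in Theorem~\ref{bt}(i). Theirs is the only proof I know of. It uses Luna--Vust theory and Brion's Cox rings to construct universal torsors in seven and eight variables, with three and six coprimality conditions. Each family then has its own sequence of M\"obius inversions, replacements of sums by integrals and changes of integration range, each with an error estimate. Convergence in (iii) takes a further argument.

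The work of Chambert-Loir and Tschinkel \cite{CT} covers $X_n$ for smooth metrics, but not the height $H$ or the varieties $X_n'$; see \cite[\S1.5]{DG}. The later paper \cite{BBDG} treats other spherical varieties by the circle method.

Counting fibre by fibre is an established idea. It underlies the predictions of \cite{BT}, and is carried out for lines on ruled cubic surfaces in \cite{BBS,GL} and for conic bundles in \cite{FL}. The fibration used here, and the order of summation within a fibre, are those of \cite{DG}.

\subsection*{What is new}
The proof is shortened by three observations.
\begin{enumerate}
\item In both families a fibre is parametrised by coprime pairs $(u,v)$, with no further condition. For $X_n'$ the whole nonarchimedean part of the height is one greatest common divisor, see \eqref{height}. This replaces the torsors and makes the $p$-adic densities geometric series.
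\item One estimate, proved with Rankin's trick, applies to every fibre of both families. It does not need convexity, which fails for \eqref{norm2}. It stays valid on fibres with no point of height at most $B$, so a single summation gives both the error term and the convergence in (iii).
\item For $X_n$ the real density measures a central section of a cube and has the closed form \eqref{cube}. This gives Theorem~\ref{bt}(i) at once, and reduces the case $n=2$ to summing a homogeneous Lipschitz function over $\Z^3$.
\end{enumerate}
The sharper error term in (iii) is a by-product. From \cite{DG} we take only the formulation of the problems. The counting uses no outside result; standard facts about Tamagawa measures enter only to recognise the constants as Peyre's.

\section{The lemma}

For positive integers $y,z$ put
\[
s_\theta(y)=\sum_{i\mid y}i^{-\theta},\qquad
\delta(y,z)=\frac1z\cdot\frac{\varphi(y)}y\cdot\frac{\varphi(z)}z\prod_{p\nmid yz}\Bigl(1-\frac1{p^2}\Bigr).
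\]

\begin{lemma}
Let $0<V\le U$ and $0<\theta\le1$. Let $S\subset\R\times(0,V]$ be measurable. Suppose that for each $v>0$ the slice $\{u:(u,v)\in S\}$ is a possibly empty interval of length $\ell(v)\le U$, and that $\ell$ is nonincreasing. Then the number of coprime integer pairs $(u,v)\in S$ with $\gcd(v,yz)=z$ is
\[
\delta(y,z)\area(S)+O_\theta\bigl(s_\theta(y)\,U\,(V/z)^\theta\bigr).
\]
\end{lemma}

\begin{proof}
Put $W=V/z$, which may be less than $1$. The admissible $v$ are the numbers $zj$ with $j\le W$ and $\gcd(j,y)=1$. By M\"obius inversion, the slice at $v$ contains $\ell(v)\varphi(v)/v+O(s_0(v))$ integers coprime to $v$. The divisor bound gives $s_0(zj)\ll_\theta zj^\theta$, so these errors total $O_\theta(zW^{1+\theta})$, and $zW^{1+\theta}\le UW^\theta$.

Let $g$ be the multiplicative function supported on squarefree integers with $g(p)=-1$ if $p\mid y$, $g(p)=-1/p$ if $p\nmid yz$, and $g(p)=0$ otherwise. Comparing prime by prime,
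\[
\mathbf 1_{\gcd(j,y)=1}\,\frac{\varphi(zj)}{zj}=\frac{\varphi(z)}z\sum_{i\mid j}g(i).
\]
So the main terms add up to $\frac{\varphi(z)}z\sum_{i\ge1}g(i)\sum_{j\ge1}\ell(zij)$. Since $\ell$ is nonincreasing,
\[
0\le\frac{\area(S)}{zi}-\sum_{j\ge1}\ell(zij)\le\int_0^1\ell(zi\xi)\dd\xi\le U\min(1,W/i)\le U(W/i)^\theta .
\]
Finally, $\varphi(z)z^{-2}\sum_i g(i)/i=\delta(y,z)$ and $\sum_i|g(i)|i^{-\theta}\le\zeta(1+\theta)s_\theta(y)$.
\end{proof}

\section{The fibres}

Fix a base point $x$, and let $N_x$ be the number of rational points over $x$ of height at most $B$. Put $T=B^{n/(n+2)}$ for the first family and $T=B^\lambda$ for the second.

\subsection*{Parametrisation}
The rational points over $x$ are
\begin{equation}\label{points}
\Bigl(a:\frac bw:c:\frac dw:q\Bigr),\qquad\text{respectively}\qquad
\begin{pmatrix}a/q&b/(q^{n-1}w)\\ c/q&d/(q^{n-1}w)\end{pmatrix},
\end{equation}
where $(b,d,w)$ runs over the primitive vectors of $\Pi_x\cap\Z^3$ with $w>0$. Each point occurs once.

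Since $\gcd(t,q)=1$, every vector of this lattice has $t\mid w$. B\'ezout's identity provides a lattice vector $(b_0,d_0,t)$, and those with $w=0$ are the multiples of $(a/t,c/t,0)$. These two vectors therefore form a basis. We use the coordinates $(u,v)$ given by
\[
(b,d,w)=u\,(a/t,c/t,0)+v\,(b_0,d_0,t).
\]
Then $w=tv$, the measure on $\Pi_x$ is $\mathrm du\dd v$, and the points over $x$ correspond to the coprime pairs $(u,v)$ with $v>0$.

\subsection*{The height}
Define $\|\cdot\|_\nu$ by \eqref{norm1} or \eqref{norm2}, using $|\cdot|_\nu$ and replacing $A,M,D$ by $|(a,c)|_\nu$, $|(a,c,q)|_\nu$, $|(b,d)|_\nu$. We claim that $\prod_\nu\|(u,v)\|_\nu$ equals $H^{n/(n+2)}$, respectively $H'^{\,\lambda}$. For the first family this is clear, since the product is $h(a^nw,b,c^nw,d,q^nw)$.

For the second family, a monomial of degree $i\ge0$ in the first column and $j\ge0$ in the second extends to a monomial of degree $L'$ exactly when
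\[
i+nj\le(n+1)(n+2),\quad i+(n-1)j\le(n+1)^2,\quad j-i\le n+1,\quad j\le n+3.
\]
This is the pentagon with vertices
\[
(2,n+3),\quad (0,n+1),\quad (2n+2,n+1),\quad (0,0),\quad ((n+1)^2,0).
\]
Let $r_1,r_2$ be the $\nu$-adic norms of the columns in \eqref{points}. The factor of $H'^{\,n+1}$ at $\nu$ is the maximum of $r_1^ir_2^j$ on the pentagon, which is attained at a vertex. Multiplying it by $|q^{(n+1)^2}w^{n+3}|_\nu$ gives $\|(u,v)\|_\nu^{n+3}$. The claim now follows from the product formula.

At a prime $p$ we have $|(a,c,q)|_p=1$ and $|(a,c)|_p=|t|_p$. If $(u,v)\in\Z_p^2$ is primitive, then $|(b,d)|_p=1$ or $|w|_p=1$. In either case
\begin{equation}\label{padic}
\|(u,v)\|_p=1,\qquad\text{respectively}\qquad \|(u,v)\|_p=\max(|tq|_p,|tv|_p)^\sigma .
\end{equation}
Hence $N_x$ counts the coprime pairs with $v>0$ and
\begin{equation}\label{height}
\|(u,v)\|\le T,\qquad\text{respectively}\qquad \|(u,v)\|\le T\bigl(t\gcd(q,v)\bigr)^\sigma .
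\end{equation}

\subsection*{The region}
The set $S_x=\{(u,v)\in\R^2:v>0,\ \|(u,v)\|\le1\}$ has area $\omega_\infty(x)/2$. It satisfies the hypotheses of the Lemma with
\begin{equation}\label{UV}
(U,V)=\Bigl(\frac2k,\ \frac1{tM^n}\Bigr),\qquad\text{respectively}\qquad
(U,V)=\Bigl(\frac2{k(Aq)^\sigma},\ \frac1{tM^{(n+1)\lambda}}\Bigr).
\end{equation}
Indeed, $S_x$ has the form $\{0<v\le V,\ D\le\rho(v)\}$ with $\rho$ nonincreasing, and $\rho=1$, respectively $\rho\le(Aq)^{-\sigma}$. A slice is thus the chord cut from the square $D\le\rho(v)$ by the line $ad-bc=q^mtv$. As $v$ increases, the square does not grow and the line gets no closer to its centre, so the chord does not get longer. A unit step in $u$ moves $(b,d)$ by $k$ in the maximum norm, so $\ell(v)\le2\rho(v)/k\le U$. Finally $V\le U$, because $k,A,q\le M$ and $1+2\sigma\le(n+1)\lambda$ for $n\ge2$.

Dilating $S_x$ multiplies $U$ and $V$ by the same factor, so the Lemma applies to all dilates.

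\subsection*{Peyre's constant for the fibre}
For $\PP^1$ with the anticanonical height $\prod_\nu\|\cdot\|_\nu^2$, Peyre's constant \cite{P1} is by definition
\[
\frac12\,\tau_\infty\prod_p\Bigl(1-\frac1p\Bigr)\tau_p,\qquad \tau_\nu=\int_{\Q_\nu}\|(\xi,1)\|_\nu^{-2}\dd\xi .
\]
Substituting $u=\xi v$ in the area of $\{\|\cdot\|\le1\}$ gives $\tau_\infty=\omega_\infty(x)$. At $p$, write $\xi=u/p^j$ with $j\ge0$ and $(u,p^j)$ primitive. The $\xi$ with a given $j$ have measure $1$ if $j=0$ and $(1-1/p)p^j$ otherwise. By \eqref{padic}, $\tau_p=1+1/p$ for the first family, and
\[
\tau_p=p^{2\sigma v_p(t)}\Bigl(1+\Bigl(1-\frac1p\Bigr)\sum_{j\ge1}p^{-j+2\sigma\min(j,\kappa)}\Bigr)
\]
for the second. Summing the terms with $j>\kappa$ gives \eqref{omegap}. So $\cfr_x$ is Peyre's constant.

\section{The second family}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
Sort the pairs in \eqref{height} by $z=\gcd(q,v)$, write $q=yz$, and apply the Lemma to the dilate $T(tz)^\sigma S_x$. The main terms add up to $\cfr_xT^2$, because
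\begin{equation}\label{euler}
\sum_{yz=q}(tz)^{2\sigma}\delta(y,z)
=t^{2\sigma}\prod_{p\nmid q}\Bigl(1-\frac1{p^2}\Bigr)\sum_{yz=q}z^{\efr}\,\frac{\varphi(y)\varphi(z)}{yz}
=\prod_p\Bigl(1-\frac1p\Bigr)\omega_p(x).
\end{equation}
For the last equality, note that the sum in the middle is multiplicative in $q$. Its value at $p^\kappa$ with $\kappa\ge1$ is $(1-\frac1p)\bigl(1+(1-\frac1p)\sum_{0<j<\kappa}p^{j\efr}+p^{\kappa\efr}\bigr)$, in agreement with \eqref{omegap}.

By \eqref{UV} and $A=kt$, the dilate has
\[
U=\frac{2T}{k(ky)^\sigma},\qquad \frac Vz=\Bigl(\frac BQ\Bigr)^{\lambda},\qquad\text{where}\quad Q=tz\max(kt,yz)^{n+1}.
\]
We use the better of $\theta=1/(n+1)$ and $\theta=1$, and write $s=s_{1/(n+1)}\ge s_1$. At most $8k$ pairs $(a,c)$ have given values of $k$ and $t$. So for every $B>0$,
\begin{equation}\label{total}
\sum_{x\in\cP'}|N_x-\cfr_xT^2|\ll T\sum_{k,y,z,t\ge1}\frac{s(y)}{(ky)^\sigma}\min\Bigl\{\Bigl(\frac BQ\Bigr)^{\sigma/2},\Bigl(\frac BQ\Bigr)^{\lambda}\Bigr\}.
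\end{equation}

For all $Y>0$ we have $\sum_{k\le Y}k^{-\sigma}\ll Y^\lambda$. Expanding $s(y)$ then gives
\[
\sum_{y\le Y}s(y)y^{-\sigma}\ll\sum_{i\ge1}i^{-\sigma-1/(n+1)}(Y/i)^\lambda\ll Y^\lambda .
\]
The condition $Q\le R$ means $kt,yz\le(R/tz)^{1/(n+1)}$. As $2\lambda/(n+1)=\sigma$ and $\sigma+\lambda=1$, we get for $R\ge1$
\[
\sum_{Q\le R}\frac{s(y)}{(ky)^\sigma}\ll\sum_{t,z\le R}\Bigl(\frac R{tz}\Bigr)^{\sigma}\frac1{(tz)^{\lambda}}\ll R^\sigma\log^2(2R).
\]
Let $B\ge1/2$ and $i\in\Z$. It follows that the terms of \eqref{total} with $2^{i-1}B<Q\le2^iB$ contribute
\[
\ll TB^\sigma\log^2(4B)\cdot(1+|i|)^2\min\{2^{i\sigma/2},\,2^{i(\sigma-\lambda)}\}.
\]
Since $0<\sigma<\lambda$, this is summable over $i\in\Z$. Since $TB^\sigma=B$, we conclude that
\[
\sum_{x\in\cP'}|N_x-\cfr_xT^2|\ll B\log^2(4B).
\]
For $B=1/2$ every $N_x$ vanishes, so $\sum\cfr_x$ converges. For $B\ge2$ we obtain the asymptotic formula.
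\end{proof}

\begin{proof}[Proof of Theorem~\ref{bt}\textup{(ii)}]
Suppose that $a=M$. Substitute $(b,d)=M^{-2\sigma}(b',d')$ and $w=M^{1-n-2\sigma}w'$, and put $D'=\max(|b'|,|d'|)$. The plane becomes $d'=(c/M)b'+(q/M)^nw'$, its measure becomes $M^{-n-4\sigma}\dd b'\dd w'$, and \eqref{norm2} becomes
\[
\max\{(q/M)^2D'^{\,n+3},\ D'^{\,n+1}|w'|^2,\ |w'|^{n+3}\}.
\]
The set where this is at most $1$ contains the square $|b'|,|w'|\le1/2$. It lies in the set $|w'|\le1$, $|b'|\le|w'|^{-2/(n+1)}$, which has finite area. With \eqref{euler} we get $\cfr_x\asymp_q t^{2\sigma}M^{-n-4\sigma}$.

A nonempty Zariski open set contains a point $(a:c:q)$ with coprime integers $a\ge c\ge q\ge1$. It then contains $(pa:c:q)$ and $(pa:pc:q)$ for all large primes $p$, since these points move on two lines through $(a:c:q)$. Both have $M=pa$, but the ratio of their constants is $\asymp p^{2\sigma}$. The proposed bounds would make this ratio $O(p^{2\epsilon})$.
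\end{proof}

\section{The first family}

\begin{proof}[Proof of Theorem~\ref{bt}\textup{(i)}]
In the coordinates $(b,d,M^nw)$, the set $\{\|\cdot\|\le1\}$ is a plane section of the cube $[-1,1]^3$. After division by $M$, the coefficients of the plane have absolute values $|a|/M$, $|c|/M$ and $(|q|/M)^{n+1}$. In decreasing order these are $1,\alpha,\beta$, say. Eliminating the variable with the largest coefficient gives
\[
M^{n+1}\omega_\infty(x)=\area\{(\xi,\eta)\in[-1,1]^2:|\alpha\xi+\beta\eta|\le1\}.
\]
This region is a square with at most two corners cut off. Hence
\begin{equation}\label{cube}
M^{n+1}\omega_\infty(x)=
\begin{cases}
4&\text{if }\alpha+\beta\le1,\\
4-(\alpha+\beta-1)^2/(\alpha\beta)&\text{otherwise.}
\end{cases}
\end{equation}
As $\alpha+\beta-1\le\alpha\beta\le1$, this lies in $[3,4]$. Finally, $\cfr_x=\omega_\infty(x)/(2\zeta(2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
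Let $n\ge2$ for the moment, and put $R=T^{1/n}$, so that $TR^2=B$. By \eqref{norm1} and \eqref{height}, $N_x=0$ unless $M\le R$. The Lemma, applied to $TS_x$ with $y=z=1$ and $\theta=1/n$, gives
\[
N_x=\cfr_xT^2+O\Bigl(\frac{TR}{k\,t^{1/n}M}\Bigr).
\]
Again at most $8k$ pairs $(a,c)$ have given $k$ and $t$, and
\[
\sum_{k\le R/t}\ \sum_{0\le q\le R}\frac1{\max(kt,q)}\le\sum_{k\le R/t}\Bigl(2+\log\frac R{kt}\Bigr)\le\frac{3R}t .
\]
So the errors for $M\le R$ total $O(TR^2\sum_tt^{-1-1/n})$, and
\begin{equation}\label{first}
\sum_{x\in\cP}N_x=T^2\sum_{x\in\cP,\ M\le R}\cfr_x+O(B).
\end{equation}
If $n\ge3$, the bound $\cfr_x\ll M^{-n-1}$ shows that the full series converges, and that completing the sum costs $O(T^2R^{2-n})=O(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Let $n=2$, so that $T^2=B$ and $R=B^{1/4}$. On the singular line $H=h(b,d)^2$, so that line contributes $O(B)$. It remains to evaluate the sum in \eqref{first}.

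The definition of $\omega_\infty$ and formula \eqref{cube} apply to every nonzero real vector $\mathbf x=(a,c,q)$, with $M=|\mathbf x|$ its maximum norm. The right side of \eqref{cube} is continuous, and its partial derivatives are at most $2$ in absolute value, again because $\alpha+\beta-1\le\alpha\beta$. So $\omega_\infty$ is locally Lipschitz and homogeneous of degree $-3$. It therefore varies by $O(|\mathbf x|^{-4})$ on the unit cube centred at $\mathbf x\in\Z^3\setminus\{0\}$. Comparison with the integral gives, for $Y\ge1$,
\[
\sum_{\mathbf x\in\Z^3,\ 0<|\mathbf x|\le Y}\omega_\infty(\mathbf x)=J\log Y+O(1),\qquad J=\int_{|\mathbf x|=1}\omega_\infty\dd\Sigma,
\]
where $\mathrm d\Sigma$ is surface measure on the boundary of $[-1,1]^3$. Each $x$ has two primitive representatives, so M\"obius inversion gives
\[
\sum_{x\in\cP,\ M\le R}\cfr_x=\frac1{4\zeta(2)}\sum_{j\le R}\frac{\mu(j)}{j^3}\,J\log\frac Rj+O(1)=\frac{J\log B}{16\zeta(2)\zeta(3)}+O(1).
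\]
In $I$, substitute $(a,c,q)=\sqrt w\,(a',c',q')$ with $|(a',c',q')|=1$ and $0<w\le1$. The measure becomes $\mathrm dd\dd w\dd\Sigma/(2|c'|)$, and the conditions become $|d|\le1$ and $|(a'd-q'^3w)/c'|\le1$. These describe half of the region defining $\omega_\infty(a',c',q')$. Thus $I=J/4$, which proves the asymptotic formula.

\smallskip
It remains to compare with Peyre's constant \cite[5.1]{P2}. This is a standard computation, as in \cite[\S4]{DG}. Give $a,c,q$ degree $(1,0)$, give $b,d$ degree $(2,1)$, and give $w$ degree $(0,1)$. Let
\[
\widetilde X=\{ad-bc=q^3w,\ (a,c,q)\ne0,\ (b,d,w)\ne0\}/\mathbb G_m^2 .
\]
This is a $\PP^1$-bundle over $\PP^2_\Z$ with fibres $\PP(\Pi_x)$. It resolves $X_2$ by $(\sqrt w\,a:b:\sqrt w\,c:d:\sqrt w\,q)$, with exceptional divisor $w=0$. By adjunction $-K_{\widetilde X}=(7,3)-(3,1)=(4,2)$. This is the pull-back of $-K_{X_2}=\mathcal O(4)$, so the resolution is crepant. Peyre's constant is then
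\[
\alpha(\widetilde X)\,\beta(\widetilde X)\,\tau_\infty\prod_p(1-1/p)^2\tau_p ,
\]
where $\tau_\nu$ now denotes the Tamagawa volume of $\widetilde X(\Q_\nu)$.

The Galois action on $\Pic\widetilde X=\Z^2$ is trivial, so $\beta(\widetilde X)=1$. The class $(1,0)$ comes from $\PP^2$ and the class $(0,1)$ is exceptional. Both are effective and not big, so they span the effective cone, and $\alpha(\widetilde X)=\int_0^\infty\!\int_0^\infty e^{-4\xi-2\eta}\dd\xi\dd\eta=1/8$.

The metrics are defined by the squares of $a^2w,b,c^2w,d,q^2w$, which generate $-K_{\widetilde X}$ over $\Z$. For a metric induced by a smooth model, Weil's formula gives $\tau_p=p^{-3}\#\widetilde X(\mathbb F_p)$; see the proof of \cite[Lemme~2.2.1]{P1}. Here $\#\widetilde X(\mathbb F_p)=(p+1)(p^2+p+1)$, so the Euler product is $1/(\zeta(2)\zeta(3))$.

On the chart $c=w=1$, which is $\mathbb A^3_\Z$, we have
\[
\tau_\infty=\int_{\R^3}\Delta^{-4}\dd a\dd d\dd q,\qquad \Delta=\max\{1,|a|,|q|,|d|^{1/2},|ad-q^3|^{1/2}\}.
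\]
Replacing $(a,d,q)$ by $(ca,c^2d,cq)$ in $I$ gives
\[
I=\int_{\R^3}\int_{|c|\le1/\Delta}|c|^3\dd c\dd a\dd d\dd q=\frac{\tau_\infty}2.
\]
So Peyre's constant is $\frac18\cdot2I/(\zeta(2)\zeta(3))$, as required.
\end{proof}

\end{document}
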